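\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\newtheorem*{THC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\claim}[1]{\smallskip\noindent\underline{Claim: #1}.}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Linear spaces in Hessians of smooth cubics]{Linear spaces in Hessians of smooth cubics:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

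\begin{abstract}
We give a one-page proof of Bricalli's classification of the $(n-2)$-planes in the Hessian of a smooth cubic hypersurface of $\bP^n$. The proof is the same in every dimension, includes the cubics of Thom-Sebastiani type, and uses only linear algebra and dimension counts. The same tools shorten the proofs of two related theorems of Bricalli and extend them to all $n\geq3$: a curve of rank two polar quadrics forces a smooth cubic to be of Thom-Sebastiani type, and a general cubic of Waring rank $n+2$ is the only smooth cubic with its Hessian.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\bK$ be an algebraically closed field of characteristic $0$, and let $f\in\bK[x_0,\dots,x_n]$ be a cubic form. We call $f$ \emph{smooth} if it defines a smooth hypersurface of $\bP^n$. Its Hessian matrix $H_f$ has linear entries, and the determinant $h_f=\det(H_f)$ defines the Hessian hypersurface $\cH_f$. The ranks and the kernels of $H_f$ are recorded by
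$$\cD_k(f)=\{[x]\in\bP^n \mid \rk H_f(x)\leq k\},\qquad \iota_f([x])=\bP(\ker H_f(x)).$$
One says that $f$ is of \emph{Thom-Sebastiani type} (TS for short) if, in suitable coordinates, $f=f_1(x_0,\dots,x_k)+f_2(x_{k+1},\dots,x_n)$ with $0\leq k<n$.

For curves and surfaces these objects are classical (see \cite{Dol}, \cite{DVG}). In higher dimension they were studied by Adler \cite{AR} and by Bricalli, Favale and Pirola \cite{BFP2}, \cite{BFP3}. In particular, \cite{BFP3} shows that a smooth $f$ is of TS type exactly when $\cD_{k+1}(f)$ contains a $\bP^k$ for some $k<n$ and, if $n\leq5$, exactly when $\cH_f$ is not normal. Building on this, Bricalli \cite{Bri} classified the $(n-2)$-planes contained in $\cH_f$. Our main purpose is to give a short and self-contained proof of that classification, which is Theorem B below. The method also applies to the other two theorems on cubics in \cite{Bri}, and we keep the lettering of that paper.

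\begin{THA}
Let $f$ be a smooth cubic form, with $n\geq3$. If $\cD_2(f)$ contains a curve, then $f$ is of Thom-Sebastiani type.
\end{THA}

In \cite[Theorem A]{Bri} this conclusion is reached for $n\leq5$, by means of the normality theorem of \cite{BFP3}. For larger $n$ the alternative $\dim\cD_{n-1}(f)=n-2$ is left open there.

The kernel at a point of rank two is an $(n-2)$-plane in $\cH_f$. The classification says that $(n-2)$-planes of a different nature occur only for the forms
\begin{equation}\label{EQ:star}\tag{$\star$}
F+\delta x_{n-2}^3+x_n\left(Q+\alpha x_{n-2}^2+\beta x_{n-1}^2+\gamma x_{n-3}x_{n-2}\right)+x_n^2\lambda,
\end{equation}
where $F$ and $Q$ are a cubic and a quadratic form in $x_0,\dots,x_{n-3}$, $\lambda$ is a linear form in $x_0,\dots,x_{n-1}$, and $\alpha,\beta,\gamma,\delta\in\bK$. This is the linear system $(\star)$ of \cite{Bri}.

\begin{THB}
Let $f$ be a smooth cubic form, with $n\geq2$, and let $\Pi\subseteq\cH_f$ be an $(n-2)$-plane. Then either $\Pi\subseteq\iota_f(P)$ for some $P\in\cH_f$, or $f$ has the form \eqref{EQ:star} in suitable coordinates. In the first case $\Pi=\iota_f(P)$ whenever $f$ is not of Thom-Sebastiani type.
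\end{THB}

For $f$ not of TS type this is \cite[Theorem B]{Bri}; forms of TS type are discussed there case by case for $n\leq5$. We start, as Bricalli does, from Bertini's theorem: $\Pi$ is a linear system of singular quadrics, and the vertices of its general members lie in the base locus, which is a curve. We also end with his line of vertices and his choice of coordinates. The difference lies in between. The proof in \cite{Bri} treats $n=3$ and $n\geq4$ separately, invokes the characterization of TS forms from \cite{BFP3} several times, and examines the three possible positions of the line with respect to $\Pi$. We choose just three vertices, each shared by a hyperplane of $\Pi$. Any two of these hyperplanes span $\Pi$, and this fact, together with the symmetry of the third derivatives, determines the whole configuration.

The last result concerns the conjecture of Ciliberto and Ottaviani \cite{CO} that, apart from plane cubics, a general form of degree at least three in at least three variables is determined by its Hessian.

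\begin{THC}
Let $n\geq3$ and $f=L_0^3+\dots+L_{n+1}^3$, where any $n+1$ of the linear forms $L_i$ are independent. If $g$ is a smooth cubic form with $\cH_g=\cH_f$, then $[g]=[f]$.
\end{THC}

The general sum of $n+2$ cubes satisfies the hypothesis, and it is smooth because it specializes to the Fermat cubic. Thus the case $n=4$ contains \cite[Theorem C]{Bri}. Earlier, Ciliberto and Ottaviani had proved their conjecture for cubic surfaces, and had shown that a general form of Waring rank $n+2$ is determined by its Hessian among the general forms of that rank \cite[Theorem 6.5]{CO}. The proof in \cite{Bri} uses the latter result, Theorems A and B, and a study of a configuration of $15$ points, $20$ lines and $15$ planes. Ours uses instead that $\cH_f$ has a constant tangent hyperplane along each space $\{L_i=L_j=0\}$. For surfaces this tangency is a classical property of the edges of the Sylvester pentahedron (see \cite{DVG}, \cite{Dol}). We have nothing to add to \cite[Theorem D]{Bri}, on cones, whose proof is independent of the rest and already short.

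Section \ref{SEC:prelim} fixes the notation and proves three standard lemmas. Sections \ref{SEC:A}, \ref{SEC:B} and \ref{SEC:C} prove Theorems A, B and C respectively. Each of them depends only on Section \ref{SEC:prelim}.

\section{Preliminaries and notation}\label{SEC:prelim}

Set $V=\bK^{n+1}$, with $n\geq2$, and let $f$ be a smooth cubic form on $V$. Following \cite{BFP2} and \cite{BFP3}, we multiply vectors as in the apolar ring of $f$:
$$xy:=\partial_x\partial_yf\in V^*,\qquad xyz:=(xy)(z)=\partial_x\partial_y\partial_zf\in\bK.$$
Both products are multilinear and symmetric, and $H_f(x)$ is the matrix of the map $y\mapsto xy$. Since $x^2$ is twice the differential of $f$ at $x$, smoothness means that
\begin{equation}\label{EQ:smooth}
x^2\neq0\quad\text{for all } x\neq0.
\end{equation}
A product of subspaces denotes the span of the products of their elements, and $\perp$ denotes annihilators under the duality between $V$ and $V^*$. We write
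$$K_x=\{y\in V\mid xy=0\},\qquad E_x=xV=K_x^\perp$$
for the kernel and the image of $H_f(x)$, and call $\dim E_x$ the \emph{rank} of $x$. Notice that
\begin{equation}\label{EQ:images}
xy\in E_x\cap E_y.
\end{equation}

\begin{lemma}\label{LEM:squares}
If $N\subseteq V^*$ is a subspace of dimension $k\geq1$, then $\{[v]\in\bP^n\mid v^2\in N\}$ has dimension at most $k-1$. In particular, a subspace $L\subseteq V$ with $L^2\subseteq N$ has dimension at most $k$.
\end{lemma}

\begin{proof}
On this closed set, the $k$ coordinates of $v^2$ in a basis of $N$ are quadratic forms with no common zero, by \eqref{EQ:smooth}. On a projective variety of dimension at least $k$ they would have one.
\end{proof}

The next lemma is Bertini's theorem for quadrics (compare \cite[Section 2]{Hel}).

\begin{lemma}\label{LEM:bertini}
Let $U\subseteq V$ be a subspace and let $u\in U$ have maximal rank among the vectors of $U$. Then $v^2\in U^\perp$ for every $v\in K_u$.
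\end{lemma}

\begin{proof}
Let $N$ be a complement of $K_u$, so that the form $(y,z)\mapsto uyz$ has Gram determinant $D\neq0$ on $N$. For $w\in U$ and $0\neq v\in K_u$, the Gram determinant of $(y,z)\mapsto(u+sw)yz$ on $N\oplus\spn{v}$ vanishes for all $s\in\bK$, by maximality of the rank. Its coefficient of $s$ is $D\cdot wv^2$.
\end{proof}

\begin{lemma}\label{LEM:split}
If $M,N\subseteq V$ are nonzero subspaces with $MN=0$ and $\dim M+\dim N\geq n+1$, then $f$ is of TS type. In particular, if $f$ is not of TS type, every $p\neq0$ has rank at least $2$.
\end{lemma}

\begin{proof}
By \eqref{EQ:smooth} we have $M\cap N=0$, so $V=M\oplus N$. The mixed second derivatives of $f$ vanish, so $f$ is the sum of a form on $M$ and a form on $N$. For the last statement take $M=\spn{p}$ and $N=K_p$.
\end{proof}

\section{Curves in the rank two locus}\label{SEC:A}

We obtain Theorem A by looking at the images $E_p$, which \eqref{EQ:images} forces to meet.

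\begin{theorem}
If $f$ is a smooth cubic form, $n\geq3$, and $\cD_2(f)$ contains an irreducible curve $C$, then $f$ is of TS type.
\end{theorem}

\begin{proof}
Suppose not. Then $\bP(E_p)$ is a line for each $[p]\in C$, by Lemma \ref{LEM:split}. Let $\bP(M)$ be the span of $C$ and put $E=MV=\sum_{[p]\in C}E_p$. We have $ME^\perp=0$ and $\dim V\geq4$, so the same lemma gives
\begin{equation}\label{EQ:ME}
\dim E\leq3\quad\Longrightarrow\quad 2\leq\dim M<\dim E.
\end{equation}
In particular the $E_p$ are not all equal. Thus a general pair $([p],[q])\in C\times C$ has $E_p\neq E_q$, and also $pq\neq0$ by \eqref{EQ:smooth}. For such a pair $E_p\cap E_q=\spn{pq}$. Since incidence is a closed condition, any two of the lines $\bP(E_p)$ meet.

These lines have no common point $[\ell]$. Otherwise $pq\in\spn{\ell}$ for general pairs, hence for all pairs, and $M^2\subseteq\spn{\ell}$ contradicts Lemma \ref{LEM:squares}. Pairwise incident lines with no common point are coplanar. So $\dim E=3$, and \eqref{EQ:ME} gives $\dim M=2$, that is, $C=\bP(M)$.

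Write $M=\spn{p,q}$ for a general pair, and set $\ell=pq$, so that $\ker\ell=K_p+K_q$. Lemma \ref{LEM:bertini} and polarization show that $K_p^2$ and $K_q^2$ lie in $M^\perp$. So does $K_pK_q$, since it vanishes on $p$ and on $q$. Hence $x\cdot\ker\ell\subseteq\spn{\ell}$ for every $[x]\in C$, and equality holds because $x$ has rank $2$. Then $[\ell]$ is a common point of all our lines, a contradiction.
\end{proof}

\section{Linear spaces in the Hessian}\label{SEC:B}

We now prove Theorem B, in the following form.

\begin{theorem}\label{THM:B}
Let $f$ be a smooth cubic form, $n\geq2$, and let $\Pi=\bP(U)\subseteq\cH_f$ be an $(n-2)$-plane. Then
\begin{itemize}
\item either $\Pi\subseteq\iota_f(P)$ for some $P\in\cH_f$, with equality if $f$ is not of TS type,
\item or $n\geq3$ and, in suitable coordinates, $f$ has the form \eqref{EQ:star} and $\Pi=\{x_{n-2}=x_n=0\}$.
\end{itemize}
\end{theorem}

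\begin{proof}
For $v\in V$ put $U_v=U\cap K_v$. If $U_p=U$ for some $p\neq0$, then $P=[p]$ lies in $\cH_f$ and $\Pi\subseteq\iota_f(P)$. If this inclusion is strict, $p$ has rank at most $1$ and $f$ is of TS type by Lemma \ref{LEM:split}. So let us assume that $U_v\neq U$ for all $v\neq0$.

\claim{there are $a,b,c\in V$ such that $U_a,U_b,U_c$ are distinct hyperplanes of $U$}
Since $\dim U^\perp=2$, the set $Z=\{[v]\mid v^2\in U^\perp\}$ has dimension at most $1$, by Lemma \ref{LEM:squares}. Every $u\in U$ has $K_u\neq0$, so by Lemma \ref{LEM:bertini} the subspaces $U_v$ with $[v]\in Z$ cover a dense open subset of $U$. Those of codimension at least $2$ sweep out a set of dimension at most $1+(\dim U-2)$, which is not dense. Hence infinitely many distinct hyperplanes occur among the $U_v$. In particular $n\geq3$.

\claim{$L=\spn{a,b,c}$ has dimension $2$, and $LU$ has dimension $1$}
The linear form $ab$ vanishes on $U_a$ and on $U_b$, hence on $U_a+U_b=U$. The same goes for $ac$ and $bc$, while $a^2,b^2,c^2\in U^\perp$ because we took $[a],[b],[c]$ in $Z$. Thus
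\begin{equation}\label{EQ:LLU}
L^2\subseteq U^\perp,
\end{equation}
and $\dim L\leq2$ by Lemma \ref{LEM:squares}. No two of $a,b,c$ are proportional, so after rescaling $c=a+b$. For $u\in U_c\setminus U_a$ we get $au=-bu\neq0$. The spaces $aU$ and $bU$ are one-dimensional, so both are spanned by the linear form $\ell=au$, and
\begin{equation}\label{EQ:LU}
LU=\spn{\ell}.
\end{equation}

\claim{$f$ has the form \eqref{EQ:star}}
The form $\ell=au=-bu$ vanishes on $U_a+U_b=U$, and it vanishes on $L$ by \eqref{EQ:LLU}. Since $\dim L+\dim U=n+1>\dim\ker\ell$, there is a nonzero $r\in L\cap U$. By \eqref{EQ:LU} and \eqref{EQ:smooth} we have $rL=rU=\spn{r^2}=\spn{\ell}$. Therefore
$$U=U_r\oplus\spn{r}\qquad\text{and}\qquad L=\spn{t}\oplus\spn{r}\quad\text{with } rt=0.$$
Moreover $t\notin U$: otherwise $L^2\subseteq LU=\spn{\ell}$, against Lemma \ref{LEM:squares}. Hence $\ker\ell=U_r\oplus\spn{t}\oplus\spn{r}$.

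As $tU_r\subseteq\spn{\ell}$, we can choose a basis $e_0,\dots,e_{n-3}$ of $U_r$ with $te_i=0$ for $i<n-3$. Put $e_{n-2}=t$ and $e_{n-1}=r$. A smooth cubic is not contained in a hyperplane, so there is $e_n$ with $f(e_n)=0$ and $\ell(e_n)=1$. In the dual coordinates $\ell=x_n$ and $U=\{x_{n-2}=x_n=0\}$, and the monomial $x_ix_jx_k$ occurs in $f$ exactly when $e_ie_je_k\neq0$. Now:
\begin{itemize}
\item $e_{n-1}e_i=0$ for $i\leq n-2$ and $e_{n-1}^2\in\spn{x_n}$, so $x_{n-1}$ can occur only in $x_{n-1}^2x_n$ and $x_{n-1}x_n^2$;
\item $e_{n-2}e_i=0$ for $i<n-3$ and $e_{n-2}e_{n-3}\in\spn{x_n}$, so $x_{n-2}$ can occur together with one of $x_0,\dots,x_{n-3}$ only in $x_{n-3}x_{n-2}x_n$;
\item $x_n^3$ does not occur.
\end{itemize}
The monomials allowed by these three conditions are exactly those of \eqref{EQ:star}.
\end{proof}

\section{Reconstruction of cubics of Waring rank \texorpdfstring{$n+2$}{n+2}}\label{SEC:C}

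The forms $L_i$ of Theorem C satisfy a single linear relation, and all of its coefficients are nonzero. After rescaling them we can write
\begin{equation}\label{EQ:waring}
f=\sum_{i=0}^{n+1}c_iz_i^3\quad\text{on}\quad V=\Big\{z\in\bK^{n+2}\ \Big|\ \sum_i z_i=0\Big\},\qquad c_i\neq0.
\end{equation}
In the coordinates $z_1,\dots,z_{n+1}$ we have $\frac16H_f=\diag(c_1z_1,\dots,c_{n+1}z_{n+1})+c_0z_0J$, where all the entries of $J$ are $1$. This gives the known formula (see \cite[Section 6]{CO}) that $h_f$ is a nonzero multiple of
$$h=\sum_{i}\prod_{j\neq i}c_jz_j.$$

\begin{theorem}
Let $n\geq3$ and let $f$ be as in \eqref{EQ:waring}. A smooth cubic form $g$ such that $\cH_g=\cH_f$ as sets is a multiple of $f$.
\end{theorem}

\begin{proof}
Since $n\geq3$, any four of the $z_i$ are independent. Hence the restriction
\begin{equation}\label{EQ:restriction}
h|_{z_k=0}=\prod_{m\neq k}c_mz_m
\end{equation}
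is squarefree, and so is $h$. Comparing degrees, we see that $h_g$ is a nonzero multiple of $h$. From now on, products, kernels and images are those defined by $g$. For $i\neq j$ put $U_{ij}=\{z_i=z_j=0\}$ and $\ell_{ij}=c_iz_i+c_jz_j$.

\claim{there is $p_{ij}\neq0$ with $K_{p_{ij}}=U_{ij}$ and $p_{ij}^2\in\spn{\ell_{ij}}$}
We have $h\equiv\ell_{ij}\prod_{k\neq i,j}c_kz_k$ modulo $z_iz_j$. So at a general $u\in U_{ij}$ the polynomial $h_g$ vanishes, and its differential is a nonzero multiple of $\ell_{ij}$. By Jacobi's formula, this differential is
$$w\longmapsto\tr\big(\adj(H_g(u))\,H_g(w)\big).$$
The adjugate is therefore nonzero, so $K_u$ is spanned by one vector $v$. Being symmetric with image $K_u$, the adjugate equals $\kappa\,vv^T$ with $\kappa\neq0$. The differential is then $\kappa v^2$, and we get $v^2\in\spn{\ell_{ij}}$.

By Lemma \ref{LEM:squares}, only finitely many points $[v]$ have this property. Their kernels cover a dense subset of $U_{ij}$, so one of them, say $[p_{ij}]$, has $K_{p_{ij}}\supseteq U_{ij}$. Suppose that this inclusion is strict. Then $E_{p_{ij}}=\spn{p_{ij}^2}=\spn{\ell_{ij}}$, and the hyperplane $\bP(K_{p_{ij}})=\{\ell_{ij}=0\}$ lies in $\cH_g$, so $\ell_{ij}$ divides $h$. Taking $k\neq i,j$ in \eqref{EQ:restriction}, we find $\ell_{ij}\in\spn{z_k,z_m}$ for some $m$. This contradicts the independence of any four coordinates.

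\claim{$p_{ij}$ is a multiple of $\varepsilon_i-\varepsilon_j$}
Here $\varepsilon_0,\dots,\varepsilon_{n+1}$ is the standard basis of $\bK^{n+2}$. By the first claim $E_{p_{ij}}=\spn{z_i,z_j}$. For distinct $i,j,k,l$, relation \eqref{EQ:images} gives
\begin{equation}\label{EQ:disjoint}
p_{ij}p_{kl}\in\spn{z_i,z_j}\cap\spn{z_k,z_l}=0.
\end{equation}
So $p_{ij}\in K_{p_{kl}}=U_{kl}$. Thus $z_k(p_{ij})=0$ for every $k\neq i,j$, as claimed. We normalize $p_{ij}=\varepsilon_i-\varepsilon_j$.

\claim{$g$ is a multiple of $f$}
For distinct $i,j,k$, relation \eqref{EQ:images} gives $p_{ij}p_{ik}\in\spn{z_i}$. This product does not change when $k$ is replaced by a fourth index $l$, because $p_{ij}(p_{ik}-p_{il})=p_{ij}p_{lk}=0$ by \eqref{EQ:disjoint}. The same holds for $j$. So there are scalars $b_i$, depending only on $i$, such that
$$p_{ij}p_{ik}=b_iz_i,\qquad\text{and hence}\qquad p_{ij}^2=p_{ij}p_{ik}+p_{ji}p_{jk}=b_iz_i+b_jz_j.$$
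Since $p_{ij}^2\in\spn{\ell_{ij}}$ for all $i\neq j$, there is $\mu\in\bK$ with $b_i=6\mu c_i$ for all $i$. The displayed formulas now say that $g$ and $\mu f$ have the same second derivatives with respect to the basis $p_{01},\dots,p_{0,n+1}$ of $V$. Therefore $g=\mu f$.
\end{proof}

\end{document}
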